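\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mean}{\operatorname{mean}}

\begin{document}
\title[Product Identities with a Free Variable]{Product Identities with a
Free Variable Are Theta Function Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that theta functions are the only source of identities like the
quintuple product identity. Consider infinite products of factors
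$(1-aq^n)^{e(n)}$, where $a$ runs over finitely many nonconstant monomials in
free variables and the exponents $e(n)$ are arbitrary integers. We show that
in any linear relation among such products with no vanishing proper subsum,
the quotient of two terms is a quotient of theta products times a finite
product. No periodicity, growth condition or functional equation is assumed,
and the coefficients may be arbitrary Laurent series in $q$. As applications,
we show that such products are algebraically independent over the field of
theta functions unless they are multiplicatively dependent, we determine
which of the basic products satisfy an algebraic $q$-difference equation, and
we show that the coefficients of a nondegenerate identity are automatically
modular.
\end{abstract}

\maketitle

\section{Introduction and Main Theorem}
As usual, put
\[
(a;q)_\infty:=\prod_{n\ge0}(1-aq^n),\qquad
\langle a;q\rangle_\infty:=(q;q)_\infty(a;q)_\infty(q/a;q)_\infty ,
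\]
and let $\langle a,b,\dots;q\rangle_\infty$ stand for
$\langle a;q\rangle_\infty\langle b;q\rangle_\infty\cdots$. By Jacobi's triple
product identity, $\langle a;q\rangle_\infty$ is the theta function
$\sum_{n\in\Z}(-a)^nq^{n(n-1)/2}$. Products of theta functions satisfy a great
many linear relations. We recall two classical ones.

\begin{thm}[The Quintuple Product Identity]
For $x\ne0$,
\[
\frac{\langle -xq;q\rangle_\infty\langle x^2q;q^2\rangle_\infty}{(q^2;q^2)_\infty}
=\langle x^3q^2;q^3\rangle_\infty+x^{-1}\langle x^3q;q^3\rangle_\infty .
\]
\end{thm}

\begin{thm}[Weierstrass's Three-Term Relation]
For $abcd\ne0$,
\[
b\langle ad,bc,d/a,c/b;q\rangle_\infty+c\langle ab,cd,b/a,d/c;q\rangle_\infty
+d\langle ac,bd,c/a,b/d;q\rangle_\infty=0 .
\]
\end{thm}

The septuple product identity, Winquist's identity and Schr\"oter's formula are
of the same kind. Z.~Cao \cite{cao} placed such formulas in one framework, in
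which product identities are produced by exact covering systems of $\Z^n$.

In all these identities the exponent of the factor $1-aq^n$ is a periodic
function of $n$, and the factors $1-aq^n$ and $1-q^n/a$ are paired exactly as
in a theta function. Must this be so? Could a similar identity hold with $n$
running over the squarefree numbers, a Beatty sequence, the powers of $2$, or
some set that nobody has tried?

Questions of this type are familiar in the theory of partitions.
G.~E.~Andrews \cite{andrews} asked for shifted partition identities with
arbitrary sets of parts, and F.~G.~Garvan and H.~Yesilyurt \cite{gy} noted that
the sets are periodic in every known nontrivial example. The converse results
that we know of start from a functional equation. Theta functions have been
characterized by their addition formulas; see M.~Bonk \cite{bonk}.
C.~Hardouin \cite{hardouin} gave a criterion for the algebraic independence of
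solutions of first order equations $f(xq)=r(x)f(x)$, with $r$ rational,
together with their derivatives. This covers ordinary $q$-Pochhammer symbols.
A product with arbitrary exponents satisfies no such equation.

In this paper we answer the question for identities containing at least one
free variable. Let $\K=\C((q))$ and $x=(x_1,\dots,x_d)$, $d\ge1$. All
identities are read in $\C(x)((q))$, so no convergence is required. By a
\emph{monomial} we mean $a=\zeta x^m$, where $\zeta$ is a root of unity and
$m\in\Z^d$ has coprime entries. For any function $e:\Z\to\Z$, define
\begin{equation}\label{def}
P_e(a):=\prod_{n\ge0}(1-aq^n)^{e(n)}\prod_{n\ge1}(1-q^n/a)^{e(-n)} .
\end{equation}
The coprimality is no restriction, because $1-a^gq^n$ splits into factors of
this shape when $q$ is replaced by $q^g$. Also
$P_e(1/a)=(-a)^{-e(0)}P_{\tilde e}(a)$, where $\tilde e(n)=e(-n)$.

A \emph{product} is an expression $c\,x^mP_{e_1}(a_1)\cdots P_{e_s}(a_s)$ with
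$c\in\K^\times$ and $m\in\Z^d$. If $e$ is the indicator function of the class
$r \pmod h$, $0\le r<h$, then
\begin{equation}\label{theta}
P_e(a)=\langle aq^r;q^h\rangle_\infty/(q^h;q^h)_\infty .
\end{equation}
So products with periodic exponents are quotients of theta products, up to a
factor $c\,x^m$. Products with finitely supported exponents are rational in
$x$, and we call them \emph{finite}.

\begin{thm}[Main Theorem]\label{main}
Let $a_1,\dots,a_s$ be monomials with $a_\mu\ne a_\nu^{\pm1}$ for
$\mu\ne\nu$. For $1\le i\le k$, let
\[
F_i=c_i\,x^{m_i}\prod_{\nu=1}^sP_{e_{i,\nu}}(a_\nu),\qquad
c_i\in\K^\times,\quad m_i\in\Z^d,
\]
where the $e_{i,\nu}:\Z\to\Z$ are arbitrary. Suppose that
\begin{equation}\label{rel}
F_1+\dots+F_k=0
\end{equation}
and that no nonempty proper subsum vanishes. Then every difference
$e_{i,\nu}-e_{j,\nu}$ agrees with a periodic function on $\Z$ at all but
finitely many integers. Thus each $F_i/F_j$ is a quotient of theta products
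times a finite product.
\end{thm}

\begin{rem}
The same periodic function occurs at both ends of $\Z$. So the theorem forces
the pairing of $a$ with $1/a$ as well as the periodicity. The conclusion has
to allow for a common factor, and also for finite products, since a term $F$
can be split as $aF+(1-a)F$. We prove nothing about identities in $q$ alone,
such as those in \cite{andrews,gy}. There some convergence hypothesis would be
needed, because every series in $1+q\Z[[q]]$ has the form
$\prod(1-q^n)^{e(n)}$.
\end{rem}

The conclusion resembles H.~Helson's theorem \cite{helson}, which implies that
an integer sequence of Fourier--Stieltjes coefficients is periodic outside a
finite set. However, an identity does not directly give a bounded Fourier
$L^1$ norm. In Section 2 we use H.~Cartan's Wronskian method \cite{cartan} to
obtain the bound $O(\log K)$ for sums over $K$ factors. This is the range of
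the inverse Littlewood problem, for which see \cite{bg} and the recent
preprint \cite{alsalem}. We use neither paper, and an $L^1$ bound alone could
not suffice, since the indicator function of $n\ge0$ satisfies it. The point
is that the Wronskian bounds a maximal function taken over dilations.

In Section 3 we sieve the dilations and deduce that a pattern of exponents on
a long arithmetic progression can never stop. Three ideas there are borrowed.
The sampling of frequencies follows E.~Croot, I.~{\L}aba and O.~Sisask
\cite{cls}. The discrete intermediate value argument follows B.~Green and
S.~Konyagin \cite{gk}. The binary search is a form of the mistake bound
argument of learning theory \cite{littlestone}; compare \cite{stability}. In
Section 4 we finish the proof for $d=1$. Section 5 contains the general case
and further applications.

\section{Products with One Free Variable}
In Sections 2--4 we take $d=1$. For a suitable $L$ we can write
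\[
F_i=c_ix^{m_i}\Pi_i,\qquad \Pi_i=\prod_{\zeta^L=1}P_{e_{i,\zeta}}(\zeta x).
\]
We call \eqref{rel} \emph{minimal} if any $k-1$ of its terms are linearly
independent over $\K$. In this section and the next we fix a minimal relation,
on which implied constants may depend. After dividing by a common factor, we
may assume that
\begin{equation}\label{norm}
\min_i e_{i,\zeta}(n)=0\qquad\text{for all }\zeta,\ n .
\end{equation}
Let $\cD$ be the finite set of sequences $e_{i,\zeta}-e_{j,\zeta}$, and put
\[
K(N):=\sum_{i,\zeta}\sum_{|n|\le N}e_{i,\zeta}(n)
\asymp\sum_{g\in\cD}\sum_{|n|\le N}|g(n)| .
\]
We write $\chi(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$ and $\partial=x\,d/dx$.
The distance from $\theta$ to $\Z$ is $\|\theta\|$.

Let $\ord$ be the $q$-adic valuation. Let $\cO$ be the ring of series
$f=\sum_{m\in\Z}c_mx^m$ over $\K$ with $\ord(c_m)/|m|\to\infty$ as
$|m|\to\infty$. It contains every product with nonnegative exponents. For real
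$s$ put $v_s(f)=\min_m(\ord c_m+ms)$. This is a valuation, and
$v_s(\partial f)\ge v_s(f)$. We use two standard consequences of the theory of
Newton polygons; see \cite{roquette}. First, for $0\ne f\in\cO$ and $s>0$,
\begin{equation}\label{jensen}
Z(f,s):=\sum_{z}\max(s-|\ord z|,0)=2v_0(f)-v_s(f)-v_{-s}(f),
\end{equation}
where $z$ runs over the zeros of $f$ in $\overline{\K}^\times$, with
multiplicity. Second, a quotient of elements of $\cO$ with no zeros or poles
has the form $cx^m$.

Let $W_j$ be the Wronskian, with respect to $\partial$, of the $F_i$ with
$i\ne j$. By \eqref{rel} and minimality, $W_j=\pm W$ for a single nonzero
$W\in\cO$.

\begin{lem}\label{linear}
We have $K(N)\ll N$ for $N\ge1$.
\end{lem}
\begin{proof}
For each $j$ we have $v_s(W)\ge\sum_{i\ne j}v_s(F_i)$, so
$Z(W,s)\le\sum_{i\ne j}Z(F_i,s)+O(1)$. At the point $x=\zeta^{-1}q^{-n}$,
compute $W$ by omitting a term that does not vanish there, as \eqref{norm}
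allows. This shows that $W$ vanishes there to order at least
$\sum_ie_{i,\zeta}(n)-k^2$. Hence $Z(W,s)\ge\sum_iZ(F_i,s)-O(s^2)$ for
$s\ge1$. Thus $Z(F_j,s)\ll s^2$ for every $j$. Take $s=2N$.
\end{proof}

In particular the $\Pi_i$ converge for complex $|q|<1$ and $x\ne0$. For
$g\in\cD$ and $y>0$, define
\[
A_y(\theta):=\sum_{n}g(n)\exp(-y|n|)\chi(n\theta),\qquad
K^*(y):=2+\sum_{i,\zeta,n}e_{i,\zeta}(n)\exp\Big(-\frac{y|n|}{2kL}\Big).
\]

\begin{lem}\label{maximal}
For $g\in\cD$ and $0<y\le1$,
\begin{equation}\label{max}
\int_0^1\sup_{r\ge1,\ (r,L)=1}\frac{|A_{ry}(r\theta)|}{r}\,d\theta\ll\log K^*(y).
\end{equation}
\end{lem}
\begin{proof}
Put $\Phi_j=W_j/\prod_{i\ne j}F_i$. This is a fixed polynomial in the
functions $\partial^b\log\Pi_i$, $1\le b<k$, and it does not involve the
$c_i$. We integrate over the torus $x=\chi(\varphi)$,
$q=\exp(-y)\chi(\theta)$.

For $|z|\le1$ we have $|(z\,d/dz)^b\log(1-z)|\ll|z|\,|1-z|^{-b}$. Since
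$t\mapsto t^{1/2k}$ is subadditive and $b/2k\le1/2$,
\[
\int_0^1|\partial^b\log\Pi_i|^{1/2k}\,d\varphi\ll K^*(Ly).
\]
By concavity of the logarithm, $\iint\log^+|\Phi_j|\ll\log K^*(Ly)$. Next
write $\Phi_j=\phi(x)q^b+\cdots$, where $\phi$ is a nonzero rational function.
Jensen's inequality in the variable $q$ gives
$\int\log|\Phi_j|\,d\theta\ge\log|\phi(x)|-by$ for almost every $x$. So
$\iint\log|\Phi_j|\ge-O(1)$, and therefore
\begin{equation}\label{L1}
\iint\big|\log|\Phi_j|\big|\,d\varphi\,d\theta\ll\log K^*(Ly).
\end{equation}

We have $\Phi_i/\Phi_j=\pm F_i/F_j$. So
$x^{m_j}\Pi_j\Phi_i/(x^{m_i}\Pi_i\Phi_j)$ is killed by $\partial$, formally and
hence also as a meromorphic function. It follows that
$\log|\Pi_i/\Pi_j|-\log|\Phi_i/\Phi_j|$ is independent of $\varphi$. Let
$A^\zeta_y$ be the series belonging to $g=e_{i,\zeta}-e_{j,\zeta}$. Expanding
the logarithms in \eqref{def}, we find that for $r\ge1$ the coefficient of
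$\chi(r\varphi)$ in $\log|\Pi_i/\Pi_j|$ is
$-\frac1{2r}\sum_\zeta\zeta^rA^\zeta_{ry}(r\theta)$. By \eqref{L1},
\[
\int_0^1\sup_{r\ge1}\frac1r\Big|\sum_\zeta\zeta^rA^\zeta_{ry}(r\theta)\Big|
\,d\theta\ll\log K^*(Ly).
\]
For $1\le c\le L$, restrict $r$ to multiples of $c$, replace $y$ by $y/c$, and
take $c\theta$ as the new variable. We get
\[
\int_0^1\sup_{r\ge1}\frac1r\Big|\sum_\zeta\zeta^{cr}A^\zeta_{ry}(r\theta)\Big|
\,d\theta\ll\log K^*(y).
\]
If $(r,L)=1$, then $cr$ runs over all residues modulo $L$. Finite Fourier
inversion now gives \eqref{max}.
\end{proof}

\section{Exponents on Arithmetic Progressions}
Call a triple $(h,R,X)$ of positive integers \emph{admissible} if
\begin{equation}\label{adm}
R\ge hX\qquad\text{and}\qquad K(RY)\le(XY)^4\quad\text{for all }Y\ge1 .
\end{equation}
Throughout, $X$ is sufficiently large, and implied constants do not depend on
the triple. Put
\begin{gather*}
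\ell=\log X,\qquad Q=\lfloor\exp(\ell^{0.99})\rfloor,\qquad \delta=1/Q,\\
\varepsilon=\exp(-\ell^{0.03}),\qquad\eta=\exp(-\ell^{0.04}),\qquad y=X^{-7}/R .
\end{gather*}
By \eqref{adm}, $\log K^*(y)\ll\ell$. In particular Lemma \ref{maximal} gives
$\|A_{ry}\|_1\ll\ell$ for $1\le r\le X$.

Let $w(n)$ be $1$ for $|n|\le4R$, be $0$ for $|n|\ge8R$, and be linear in
between. For $g\in\cD$ put $\hat g(\beta)=\sum_n w(n)g(n)\chi(n\beta)$, so
that $|\hat g|\ll X^4$. The de la Vall\'ee Poussin kernel
$V(\beta)=\sum w(n)\chi(n\beta)$ satisfies $\|V\|_1\ll1$ and
$V(\beta)\ll R^{-1}\|\beta\|^{-2}$. For $1\le r\le X$ we have
$\hat g=V*A_{ry}+O(X^{-2})$, and the integral of $|V|$ over
$\|\beta\|>\delta/h$ is $O(Q/X)$. Hence, for every set $Y\subset\R$ that is a
union of intervals and has an integer period,
\begin{equation}\label{smooth}
\mean\big(|\hat g(\xi/h)|\,1_Y(\xi)\big)\ll
\mean\big(|A_{ry}(\xi/h)|\,1_{Y+[-\delta,\delta]}(\xi)\big)+X^{-1/2},
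\end{equation}
where the means are over $\xi\in\R$. Taking $Y=\R$ gives $\|\hat g\|_1\ll\ell$.

Let $\mu$ be the image of the measure $\sum_{g\in\cD}|\hat g(\beta)|\,d\beta$
under the map $\beta\mapsto h\beta$ of $\R/\Z$. Its total mass is $O(\ell)$.
We first show that much less than this can lie near a few points.

\begin{lem}\label{sieve}
Let $\ell\le B\le\exp(\ell^{1/2})$. Let $\Gamma\subset\R/\Z$ have at most $B$
points, and let $S$ be its closed $\delta$-neighborhood.
\begin{enumerate}
\item[(i)] We have $\mu(S)\ll\ell^{0.01}\log B$.
\item[(ii)] If there is an integer $1\le t\le Q^{1/2}$ with
$\|t\gamma\|\le B^{-5}$ for all $\gamma\in\Gamma$, then
$\mu(S)\ll\ell^{0.01}\log\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Regard $S$ as a periodic subset of $\R$. Put $r_0=Q^{1/10}$. Put $z=B^4$ in
case (i) and $z=\ell^3$ in case (ii). Let $\cR$ be the set of positive integers
$r\le r_0$ with no prime factor $\le z$; they are prime to $L$. By Mertens's
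theorem,
\begin{equation}\label{H}
H:=\sum_{r\in\cR}\frac1r\ge\log r_0\prod_{p\le z}\Big(1-\frac1p\Big)
\gg\frac{\ell^{0.99}}{\log z}.
\end{equation}
For $r\in\cR$, let $Y_r$ be the set of $\xi\in S$ such that
$\|r'\xi/r-\gamma'\|>3\delta$ for all $\gamma'\in\Gamma$ and all integers
$1\le r'<r$. For any real $\theta$, at most one $r\in\cR$ has
$rh\theta\in Y_r+[-\delta,\delta]$. Indeed, for such an $r$ and any $r'<r$,
the point $r'h\theta$ is more than $2\delta$ from $\Gamma$. So \eqref{smooth}
and \eqref{max}, with $\xi=rh\theta$, give
\begin{equation}\label{disjoint}
\mean\Big(|\hat g(\xi/h)|\sum_{r\in\cR}\frac{1_{Y_r}(\xi)}r\Big)\ll\ell .
\end{equation}
We shall prove that the inner sum is at least $H/2$ for all $\xi\in S$ outside
a periodic set of density $O(X^{-4})$. Since $|\hat g|\ll X^4$, this gives
$\mu(S)\ll\ell/H+1$, and the lemma follows from \eqref{H}.

Write $\xi\in S$ as $\xi=\gamma+j+\vartheta$, where $\gamma\in[0,1)$ represents
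a point of $\Gamma$, $j\in\Z$ and $|\vartheta|\le\delta$. Call $b\in\cR$ an
\emph{obstruction} for $\xi$ if
\begin{equation}\label{obs}
\|b'\xi/b-\gamma'\|\le3\delta\qquad\text{for some }\gamma'\in\Gamma
\text{ and }0<b'<b,\ (b,b')=1 .
\end{equation}
If $\xi\notin Y_r$, then some obstruction divides $r$. We separate three
cases.

\emph{Case 1: $b\le B^4$.} This occurs only in (ii). Let $m$ be the integer
nearest to $t\gamma$. Then $t\xi$ is within $B^{-5}+t\delta$ of $tj+m$, and
$tb'\xi/b$ is within $B^{-5}+3t\delta$ of an integer. So
$\|b'(tj+m)/b\|<B^{-4}\le1/b$, which forces $b\mid tj+m$.

\emph{Case 2: $b>B^4$, and $\|c\gamma\|>7r_0^2\delta$ for all integers
$1\le c\le r_0^2$.} Suppose that two different fractions $b_1'/b_1$ and
$b_2'/b_2$ satisfy \eqref{obs} with the same $\gamma'$. Then
$c=|b_1'b_2-b_2'b_1|$ has $\|c\xi\|\le6r_0^2\delta$, a contradiction. So there
are at most $B$ such obstructions, and their reciprocals sum to at most
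$B^{-3}$.

\emph{Case 3: $b>B^4$, and $|c\gamma-m|\le7r_0^2\delta$ for some integers $m$
and $1\le c\le r_0^2$.} Fix $c$ and $m$ in terms of $\gamma$. By \eqref{obs},
$\gamma'$ lies within $O(r_0^{-8})$ of $b'(cj+m)/(bc)$ modulo $1$. Only one
fraction modulo $1$ with denominator at most $r_0^3$ can be this close to
$\gamma'$. Let $c'$ be its reduced denominator, which depends only on
$\gamma'$. Then $b\mid c'(cj+m)$. So either $b$ has a prime factor dividing
$cj+m$, or $b\mid c'$. Since $c'$ has at most $\ell$ prime factors and
$z\ge\ell^3$, the reciprocals of the obstructions of the latter kind sum to at
most
\[
\sum_{\gamma'}B^{-2}\prod_{p\mid c',\ p>z}(1-p^{-1/2})^{-1}\ll B^{-1}.
\]

To sum up, there are at most two linear forms $cj+m$, depending only on
$\gamma$ and with $1\le c\le Q$, with the following property. Apart from a set
with reciprocal sum $O(1/B)$, each obstruction has a prime factor
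$p\in(z,r_0]$ that divides one of the forms. The primes $p>z$ dividing a
leading coefficient $c$ have reciprocal sum $O(\ell/z)$. Let
$\omega_\gamma(j)$ be the sum of $1/p$ over the other primes in $(z,r_0]$ that
divide one of the forms. The multiples of any $b$ contribute at most $H/b$ to
$H$. Hence
\[
\sum_{r\in\cR}\frac{1_{Y_r}(\xi)}r\ge H\big(1-O(1/\ell)-\omega_\gamma(j)\big).
\]
By the Chinese remainder theorem, the mean of $\exp(z\omega_\gamma(j))$ over
$j\in\Z$ is at most
\[
\prod_{p>z}\Big(1+\frac2p\big(\exp(z/p)-1\big)\Big)\ll1 .
\]
So the $j$ with $\omega_\gamma(j)>1/4$ for some $\gamma$ have density
$O(B\exp(-z/4))=O(X^{-4})$, as required.
\end{proof}

We now consider the sequences
\begin{equation}\label{seq}
u(j)=g(n_0+hj)\qquad\text{and}\qquad u(j)=g(n_0+hj)-g(hj),
\end{equation}
where $g\in\cD$ and $|n_0|\le R$. Write
$\hat\nu(j)=\int\chi(-j\xi)\,d\nu(\xi)$ for a measure $\nu$ on $\R/\Z$. By
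Fourier inversion, for each such $u$ there is a complex measure $\nu_u$ with
\[
|\nu_u|\le2\mu,\qquad u(j)=\hat\nu_u(j)\quad(|j|\le3R/h).
\]
In particular $|u(j)|\ll\ell$ in this range. A \emph{block} is a pair $(u,I)$,
where $I$ consists of $Q$ consecutive integers in $[-2R/h,2R/h]$.

Cut $\R/\Z$ into $Q$ equal arcs. Call an arc \emph{$\lambda$-heavy} if its
$\mu$-measure is at least $\lambda$, and \emph{$\lambda$-light} otherwise. If
$|\nu|\le2\mu$ and $\nu$ is carried by $\lambda$-light arcs, then majorizing
by Fej\'er weights gives
\begin{equation}\label{light}
\sum_{j\in I'}|\hat\nu(j)|^2\ll
\iint\min\Big(Q,\frac1{Q\|\xi-\xi'\|^2}\Big)\,d|\nu|(\xi)\,d|\nu|(\xi')
\ll\lambda\ell Q
\end{equation}
for every interval $I'$ of length at most $2Q$.

\begin{lem}\label{sample}
Let at most $1/\eta$ blocks be given.
\begin{enumerate}
\item[(i)] There is an integer $1\le t\le\exp(\ell^{1/4})$ such that, for each
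given block $(u,I)$, we have $u(j+t)=u(j)$ for all but $\eta^{100}Q$ values
$j\in I$.
\item[(ii)] For each $u$ there is a measure $\rho_u$ of total variation
$O(\ell^{0.01}\log\ell)$ such that, for each given block $(u,I)$, we have
$|u(j)-\hat\rho_u(j)|\le1/4$ for all but $O(\eta\ell Q)$ values $j\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $\lambda=\exp(-\ell^{0.05})$, and let $\mu_0$ be the restriction of
$\mu$ to the $\lambda$-heavy arcs. There are at most $\lambda^{-2}$ of these,
so the mass $M_0$ of $\mu_0$ is $O(\ell^{0.06})$ by Lemma \ref{sieve}(i). The
restriction of $\nu_u$ to these arcs is $\phi_u\mu_0$, where $|\phi_u|\le2$.
Choose $\xi_1,\dots,\xi_m$ independently with law $\mu_0/M_0$, where
$m=\lceil\ell^{0.2}\rceil$, and put
\[
T_u(j)=\frac{M_0}m\sum_{l=1}^m\phi_u(\xi_l)\chi(-j\xi_l).
\]
(If $M_0=0$, take $T_u=0$ and $t=1$.) By Hoeffding's inequality, for each $j$
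the probability that $|T_u(j)-\widehat{\phi_u\mu_0}(j)|>1/10$ is at most
$4\exp(-c\ell^{0.08})\le\lambda$, where $c>0$ is a constant. Combine this with
\eqref{light}. For some choice of the $\xi_l$, we have $|u(j)-T_u(j)|\le1/5$
for $j\in I+[0,Q]$ with only $O(\eta^{-1}\lambda\ell Q)$ exceptions, counted
over all the given blocks.

By Dirichlet's theorem there is $1\le t\le\lceil\ell\rceil^m$ with
$\|t\xi_l\|\le1/\ell$ for all $l$. Then $|T_u(j+t)-T_u(j)|<1/2$ for all $j$.
Since $u$ takes integer values, $u(j+t)=u(j)$ unless $j$ or $j+t$ is
exceptional. This proves (i).

(ii) Take this $t$, and let $M=\lceil\eta^{-20}\rceil$. For all but
$O(M\eta^{100}Q+Mt)=O(\eta Q)$ values $j\in I$,
\[
u(j)=\frac1M\sum_{b=0}^{M-1}u(j+bt)=\widehat{\psi\nu_u}(j),\qquad
\psi(\xi)=\frac1M\sum_{b=0}^{M-1}\chi(-bt\xi).
\]
Let $\Gamma$ consist of the centers $\gamma$ of $\eta$-heavy arcs for which
$\|t\gamma\|\le\eta^{10}$. Let $\rho_u$ be the restriction of $\psi\nu_u$ to
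these arcs. Lemma \ref{sieve}(ii), with $B=\eta^{-2}$, bounds its total
variation as claimed. On the other $\eta$-heavy arcs we have
$|\psi(\xi)|\le1/(M\|t\xi\|)\ll\eta^{10}$, so they contribute less than $1/8$
to $\widehat{\psi\nu_u}(j)$. By \eqref{light}, the $\eta$-light arcs contribute
at most $1/8$ for all but $O(\eta\ell Q)$ values $j\in I$.
\end{proof}

The next result says that the average of $|u|$ over one block persists
forever.

\begin{prop}\label{persist}
Let $(h,R,X)$ be admissible, and let $u$ be as in \eqref{seq}. Then for every
$N\ge R/h$,
\[
\frac1{2N}\sum_{|j|\le N}|u(j)|=\frac1Q\sum_{0\le j<Q}|u(j)|+O(\varepsilon^{1/2}).
\]
\end{prop}
\begin{proof}
Let $I$ and $I+s$, $s>0$, be intervals of $Q$ integers in $[-R/h,R/h]$. We
first show that the averages of $|u|$ over them differ by $O(\varepsilon\ell)$.

Put $s_0=0$. While $s_i<s$, apply Lemma \ref{sample}(i) to the single block
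$(u,I+s_i)$ and put $s_{i+1}=s_i+t$. We stop at some $s_p$ with
$0\le s_p-s\le\exp(\ell^{1/4})$. It is enough to show that $u(j+s_p)=u(j)$ for
all but $\varepsilon Q$ values $j\in I$.

Suppose not. Recall that $u$ takes $O(\ell)$ values on $I$. After changing the
sign of $u$ if necessary, there are an integer $c$ and a set $Y\subset I$ with
$|Y|\gg\varepsilon Q/\ell$ such that
\[
u(j)\le c<u(j+s_p)\qquad(j\in Y).
\]
Let $Y'\subset Y$ have at least $\eta Q$ elements. As $i$ goes from $0$ to $p$,
the number of $j\in Y'$ with $u(j+s_i)>c$ goes from $0$ to $|Y'|$, in steps of
size at most $\eta^{100}Q$. So for some $i$ the condition $u(j+s_i)>c$ splits
$Y'$ into two parts, each of size at least $|Y'|/3$.

Starting from $Y$, split repeatedly in this way to depth
$D=\lceil\ell^{0.03}\rceil$. This is possible because
$3^{-D}|Y|\ge\eta^{1/2}Q$. We obtain a complete binary tree with a shift $s_i$
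at each of its $2^D-1\le1/\eta$ internal vertices. Apply Lemma
\ref{sample}(ii) to the corresponding blocks $(u,I+s_i)$, and let
$\rho=\rho_u$.

Choose independent uniform signs $\epsilon_1,\dots,\epsilon_D$. Descend from
the root, passing at the $l$th step to the part where $u>c$ if
$\epsilon_l=1$, and to the other part otherwise. The shift $\sigma_l$ used at
the $l$th step depends only on $\epsilon_1,\dots,\epsilon_{l-1}$. The final set
has at least $\eta^{1/2}Q$ elements, and only $O(D\eta\ell Q)$ of them are
exceptional for one of these shifts. So it contains a $j$ with
$|u(j+\sigma_l)-\hat\rho(j+\sigma_l)|\le1/4$ for all $l$. For this $j$,
\[
\frac D4\le\sum_{l=1}^D\epsilon_l\Big(\operatorname{Re}\hat\rho(j+\sigma_l)-c-\frac12\Big)
\le\int\Big|\sum_{l=1}^D\epsilon_l\chi(-\sigma_l\xi)\Big|\,d|\rho|(\xi)
-\Big(c+\frac12\Big)\sum_{l=1}^D\epsilon_l .
\]
Take expectations. For fixed $\xi$ the random variables
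$\epsilon_l\chi(-\sigma_l\xi)$ are orthonormal. Hence
$D/4\le\sqrt D\,|\rho|(\R/\Z)$, and so $D\ll\ell^{0.02}(\log\ell)^2$. This is a
contradiction.

Cutting $[-R/h,R/h]$ into intervals of length $Q$ now proves the proposition
for $N=R/h$. Put $(R_0,X_0)=(R,X)$ and $(R_{i+1},X_{i+1})=(R_iX_i,X_i^2)$. Each
triple $(h,R_i,X_i)$ is admissible; denote its parameters by
$\ell_i=2^i\ell$, $Q_i$ and $\varepsilon_i$. For $i\ge1$ we have
$R_{i-1}/h\ge X_i^{1/2}\ge Q_i/\varepsilon_i$. So, by the first part of the
proof, the average of $|u|$ over $[-N,N]$ varies by $O(\varepsilon_i\ell_i)$
as $N$ ranges over $[R_{i-1}/h,R_i/h]$. Finally,
$\sum_i\varepsilon_i\ell_i\ll\varepsilon^{1/2}$.
\end{proof}

To find a first block we use three results of additive combinatorics. Let $A$
be a finite set of integers and $D\ge2$.
\begin{enumerate}
\item[(a)] (Balog--Szemer\'edi--Gowers; see \cite{tv}.) If $n_1+n_2=n_3+n_4$
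has at least $|A|^3/D$ solutions in $A$, then some $A'\subset A$ has
$|A'|\ge D^{-O(1)}|A|$ and $|A'+A'|\le D^{O(1)}|A'|$.
\item[(b)] (Pl\"unnecke--Ruzsa; see \cite{tv}.) If $|A+A|\le D|A|$, then
$|5A-4A|\le D^9|A|$.
\item[(c)] (T.~Sanders \cite[Theorem 1.1]{sanders}.) If $|A+A|\le D|A|$, then
$2A-2A$ contains a proper symmetric generalized arithmetic progression of
dimension $O(\log^6D)$ and size at least $\exp(-O(\log^7D))|A|$.
\end{enumerate}

\begin{prop}\label{dichotomy}
Every minimal relation has the following two properties.
\begin{enumerate}
\item[(i)] Either every $g\in\cD$ has finite support, or $K(N)\gg N$ for all
large $N$.
\item[(ii)] For every $\kappa>0$ there is an integer $t\ge1$ such that
$\sum_{|n|\le N}|g(n+t)-g(n)|\le\kappa N$ for all $g\in\cD$ and all large $N$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Suppose that $K(N)\to\infty$. By Lemma \ref{linear}, $K(N)/N^2\to0$. Given
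a large integer $N_1$, choose an integer $N$ at which $K(N)/N^2$ attains its
maximum on $[N_1,\infty)$. Put $K=K(N)$ and $X=\lceil K^{1/2}\rceil$. Then
$K(NY)\le KY^2$ for $Y\ge1$, and $(1,N,X)$ is admissible.

Choose $g\in\cD$ with $\sum_{|n|\le N}|g(n)|\gg K$, and let $A$ be the support
of $wg$ for this triple. Since $|wg|\le\|\hat g\|_1\ll\ell$, we have
$K/\ell\ll|A|\ll K$. As $g$ takes integer values, $\|\hat g\|_2^2\gg K$. By
H\"older's inequality,
\[
\|\hat g\|_4^4\ge\|\hat g\|_2^6/\|\hat g\|_1^2\gg K^3/\ell^2 .
\]
So $n_1+n_2=n_3+n_4$ has $\gg K^3/\ell^6$ solutions in $A$. Take $A'$ from (a),
and then a progression $P\subset2A'-2A'\subset[-32N,32N]$ from (c). It has
dimension $O(\log^6\ell)$ and size $K^{1-o(1)}$.

Shrink each side of $P$ by the factor $Q$. Since $\log Q\le\ell^{0.99}$, the
resulting progression still has at least $K^{2/3}$ elements. Two of them differ
by an integer $h$ with $0<h\ll N/K^{2/3}$, and then $jh\in P-P$ for
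$0\le j<Q$. Count the pairs $(n_0,j)$ with $0\le j<Q$ and $n_0+hj\in A'$. There
are $Q|A'|$ of them, and in each one $n_0\in5A'-4A'$. By (b), some $n_0$
satisfies
\[
\frac1Q\sum_{0\le j<Q}|g(n_0+hj)|\ge\ell^{-O(1)},\qquad|n_0|\le10N .
\]
The triple $(h,10N,X)$ is admissible, and $\varepsilon^{1/2}$ is much smaller
than $\ell^{-O(1)}$ if $N_1$ is large. By Proposition \ref{persist}, $|g|$ has
positive lower mean on $n_0+h\Z$. This proves (i).

(ii) By Lemma \ref{linear}, $(1,X,X)$ is admissible for large $X$. Apply Lemma
\ref{sample}(i) to the blocks $(g,[0,Q))$, $g\in\cD$. For the resulting $t$,
the average of $|g(j+t)-g(j)|$ over $[0,Q)$ is $O(\ell\eta^{100})$. Apply
Proposition \ref{persist} to the second sequence in \eqref{seq}, with $n_0=t$,
and take $X$ large in terms of $\kappa$.
\end{proof}

\section{Identities with One Free Variable}
Call a product \emph{thin} if its exponents satisfy
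$\sum_{|n|\le N}|e(n)|=o(N)$. We shall use the following observation twice.
The $\K$-linear relations among finitely many products are spanned by the
minimal ones. So if the products are divided into classes, and each minimal
relation stays inside one class, then in any relation the sum over each class
vanishes.

\begin{proof}[Proof of Theorem \ref{main} for $d=1$]
By the observation we may assume that \eqref{rel} is minimal. We normalize it
by \eqref{norm}.

\emph{Step 1: the periodic part.} Let $\sigma_t$ be the automorphism
$x\mapsto xq^t$ of the fraction field of $\cO$. Let $\mathcal E$ be the field of
elements fixed by some $\sigma_t$, $t\ge1$; these are the elliptic functions.
Choose a basis $(F_j)_{j\in J}$ of the $\mathcal E$-span of the $F_i$, and write
\[
F_i=\sum_{j\in J}\alpha_{ij}F_j\qquad(i\notin J),
\]
where all $\alpha_{ij}$ are fixed by $\sigma_{t_0}$. We claim that if
$\alpha_{ij}\ne0$, then $\alpha_{ij}$ is a product with periodic exponents and
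$\alpha_{ij}F_j/F_i$ is thin.

Fix $\kappa>0$. Take $t$ from Proposition \ref{dichotomy}(ii), and put
$\sigma=\sigma_{t_0t}$. In this paragraph implied constants are independent of
$\kappa$. For $0\le b<k$, the quotient $\sigma^bF_i/F_i$ is a product with
exponents $e_{i,\zeta}(n-bt_0t)-e_{i,\zeta}(n)$. By \eqref{norm},
$e_{i,\zeta}=\max_j(e_{i,\zeta}-e_{j,\zeta})$. So the absolute values of these
exponents sum to $O(\kappa N)$ over $|n|\le N$, for large $N$. Choose a common
denominator $\Pi$ whose exponents obey the same bound. The functions
$\Pi\,\sigma^bF_i/F_i$ lie in $\cO$ and satisfy $v_{\pm s}\ge-O(\kappa s^2)$ for
large $s$. The same is true of the determinants
\[
\Delta_I=\det\big(\Pi\,\sigma^bF_i/F_i\big)_{0\le b<|I|,\ i\in I}.
\]
By \eqref{jensen}, a nonzero $\Delta_I$ has $O(\kappa N)$ zeros with
$|\ord z|\le N$, for large $N$. The $F_j$, $j\in J$, are linearly independent
over the fixed field of $\sigma$. Hence their Casoratian is nonzero, that is,
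$\Delta_J\ne0$. Cramer's rule gives
\[
\alpha_{ij}F_j/F_i=\pm\Delta_{(J\setminus\{j\})\cup\{i\}}\big/\Delta_J .
\]

The left side does not depend on $\kappa$. So if $\alpha_{ij}\ne0$, it has
$o(N)$ zeros and poles with $|\ord z|\le N$. The divisor of $\alpha_{ij}$ is
invariant under $z\mapsto zq^{t_0}$. Therefore it is supported on the points
$\zeta q^n$, $\zeta^L=1$, and $\alpha_{ij}$ is a product with periodic
exponents. The claim follows.

Join $i$ to $j$ when $\alpha_{ij}\ne0$. By \eqref{rel}, we have
$1+\sum_{i\notin J}\alpha_{ij}=0$ for each $j\in J$. So the sum of the $F_i$
over any connected component of this graph vanishes. By minimality the graph
is connected. Hence
\begin{equation}\label{split}
F_i=F_1f_iH_i\qquad(1\le i\le k),
\end{equation}
where $f_i$ is a product with periodic exponents fixed by $\sigma_{t_0}$, the
product $H_i$ is thin, and $f_1=H_1=1$.

\emph{Step 2: the thin part.} Let $z\in\C^\times$, $z^L\ne1$. Since
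$\sum f_iH_i=0$, the function $\sum_if_i(z)H_i(x)$ vanishes at
$x=zq^{t_0n}$ for every $n\in\Z$. After multiplication by a thin product it
lies in $\cO$ and satisfies $v_{\pm s}\ge-o(s^2)$. By \eqref{jensen} it
vanishes identically:
\begin{equation}\label{separate}
\sum_{i=1}^kf_i(z)H_i(x)=0 .
\end{equation}
This is a $\K$-linear relation among the $H_i$. Every minimal relation among
thin products has $K(N)=o(N)$. So by Proposition \ref{dichotomy}(i) the
quotients of its terms are finite products.

Let $I$ be the set of $i$ for which $H_i$ is a finite product; it contains $1$.
By the observation, the part of \eqref{separate} with $i\in I$ vanishes. Put
$x=z$. We see that $\sum_{i\in I}f_iH_i$ has infinitely many zeros of
valuation $0$, so it is zero. By minimality $I=\{1,\dots,k\}$, and
\eqref{split} is the required factorization.
\end{proof}

If the identity does not degenerate over the rational functions, then the
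finite products disappear and the coefficients are determined as well.

\begin{cor}
Let $d=1$, let \eqref{rel} hold with $F_i=c_ix^{m_i}\Pi_i$, and suppose that
any $k-1$ of the $F_i$ are linearly independent over $\K(x)$. Then all the
differences $e_{i,\zeta}-e_{j,\zeta}$ are periodic. Moreover, each $c_i/c_j$ is
a rational power of $q$ times a modular function for a congruence subgroup.
\end{cor}
\begin{proof}
Fix $x_0\in\C^\times$ with $x_0^L\ne1$. Putting $x=x_0$ in \eqref{separate} and
letting $z$ vary, we get $\sum H_i(x_0)f_i=0$. By hypothesis the $f_i$ satisfy
only one relation over $\K(x)$, up to a factor. Since $H_1=1$, it follows that
$H_i=H_i(x_0)$ for all $i$. This proves the first statement.

Now $\sum c_i\Theta_i=0$, where $\Theta_i=x^{m_i}\Pi_i/\Pi_1$ has periodic
exponents. A nonzero $\K$-linear combination of the $\Theta_i$ vanishes at only
finitely many roots of unity. So there are roots of unity $z_1,\dots,z_{k-1}$,
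with $z_l^L\ne1$, for which the matrix $(\Theta_i(z_l))$ has rank $k-1$. When
$a\ne1$ is a root of unity, \eqref{theta} is a constant times
$q^{-hB_2(r/h)/2}$ times a Siegel function in the nome $q^h$ \cite{kl}. Here
$B_2$ is the second Bernoulli polynomial. Thus $q^{-\rho_i}\Theta_i(z_l)$ is a
modular function, for a rational number $\rho_i$ that does not depend on $l$.
By Cramer's rule, so is $c_iq^{\rho_i}/(c_jq^{\rho_j})$.
\end{proof}

\section{Identities with Two or More Free Variables}
The general case follows by a specialization that keeps the monomials apart.

\begin{proof}[Proof of Theorem \ref{main}]
Write $a_\nu=\zeta_\nu x^{n_\nu}$. Choose $v\in\Z^d$ so that all the integers
$g_\nu=n_\nu\cdot v$ are nonzero, and put $D=\prod|g_\nu|$. For a point
$\omega\in(\C^\times)^d$ of finite order, let
\[
Z_\nu=\{\xi\in\C^\times:\ \xi^{g_\nu}=\zeta_\nu\omega^{n_\nu}\}.
\]
Let $\mu\ne\nu$. If $n_\mu=\pm n_\nu$, then $Z_\mu$ and $Z_\nu$ are disjoint,
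because $a_\mu\ne a_\nu^{\pm1}$. Otherwise they are disjoint unless $\omega$
satisfies the nontrivial equation
$(\zeta_\mu\omega^{n_\mu})^{g_\nu}=(\zeta_\nu\omega^{n_\nu})^{g_\mu}$. Points of
finite order are Zariski dense. So we can choose $\omega$ such that the $Z_\nu$
are pairwise disjoint, and such that the leading coefficient in $q$ of each
nonempty proper subsum of \eqref{rel} is defined and nonzero at $\omega$.

Replace $x_l$ by $\omega_lx^{v_l}$, where $x$ is now a single variable, and
replace $q$ by $q^D$. Then \eqref{rel} becomes an identity with one free
variable and no vanishing proper subsum. Up to a factor $cx^m$, the product
$P_e(a_\nu)$ becomes $\prod_{\xi\in Z_\nu}P_{e'}(\xi x)$, where
$e'(nD/g_\nu)=e(n)$ and $e'$ vanishes at all other integers. By the case $d=1$,
each $e'_{i,\nu}-e'_{j,\nu}$ is periodic outside a finite set. Hence so is
$e_{i,\nu}-e_{j,\nu}$.
\end{proof}

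Let $\cT$ be the group of products whose exponents agree with periodic
functions outside a finite set, and let $\mathbb F$ be the field that it
generates. This field contains $\K(x)$ and all the theta functions
$\langle aq^r;q^h\rangle_\infty$. Theorem \ref{main} yields the following
analogue of the Lindemann--Weierstrass theorem.

\begin{cor}\label{indep}
Products $G_1,\dots,G_s$ are algebraically independent over $\mathbb F$ if and
only if $G_1^{n_1}\cdots G_s^{n_s}\notin\cT$ for every nonzero
$(n_1,\dots,n_s)\in\Z^s$.
\end{cor}
\begin{proof}
The condition is clearly necessary. Suppose that it holds. After clearing
denominators, an algebraic relation takes the form
$\sum_nC_nG_1^{n_1}\cdots G_s^{n_s}=0$, where each $C_n$ is a finite sum of
elements of $\cT$. Expand it, and partition the terms into vanishing subsums
that cannot be split further. By Theorem \ref{main}, each of these lies in one
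coset of $\cT$, and so it involves only one $n$. Therefore every $C_n$ is zero.
\end{proof}

For example, let $E\subset\Z$ be any set that does not differ finitely from a
union of residue classes to some modulus. Then $P_{1_E}(x)$ is transcendental
over $\mathbb F$. Our last application describes the products \eqref{def} that
satisfy a $q$-difference equation of any order and degree.

\begin{cor}
The functions $P_e(x),P_e(xq),P_e(xq^2),\dots$ are algebraically dependent over
$\mathbb F$ if and only if there are integers $\lambda_0,\dots,\lambda_s$, not
all zero, such that $\sum_j\lambda_je(n-j)=0$ for all but finitely many
$n\in\Z$.
\end{cor}
\begin{proof}
Up to a factor $cx^m$, the function $P_e(xq^j)$ is the product with exponents
$e(n-j)$. By Corollary \ref{indep}, dependence holds exactly when some
nontrivial integer combination $\sum_j\lambda_je(n-j)$ is periodic outside a
finite set. If $h$ is the period, subtracting the translate by $h$ gives a
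recurrence of the stated kind. The converse is immediate.
\end{proof}

\end{document}
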